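# Limit Theory and Inference under General Two-way Clustering without Exchangeability or Latent Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the possible limit laws of the least squares estimator and its two-way cluster-robust variance estimator when the only restriction on dependence is that groups of observations sharing no cluster are independent. No exchangeability or latent-variable representation is assumed. If no cluster dominates, every limit of the estimator is a Gaussian variable plus a bilinear form in Gaussian variables, exactly as in the Aldous–Hoover–Kallenberg model. The variance estimator has additional limits. They create a sixth regime, absent under exchangeability, in which the estimator is normal but the $t$-test can overreject. The variance estimator is consistent if and only if the largest singular value of the score matrix is negligible, a condition that can be examined in the data. We give a confidence interval that is valid in every regime, and extend the limit theory to serial and spatial dependence in all components of the score.

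**JEL Classification:** C12, C21, C23

**Keywords:** Clustered data, two-way clustering, dissociated arrays, Gaussian chaos, robust inference.

## 1 Introduction

Two-way clustered standard errors (Cameron, Gelbach, and Miller 2011) are attractive because they ask so little. Observations that share no cluster are taken to be independent, and all other dependence and heterogeneity is left unspecified. The theory behind these standard errors has required considerably more.

One branch of that theory represents the data as $f(\alpha_i,\xi_t,\varepsilon_{it})$, with a common function $f$ and i.i.d. $\varepsilon_{it}$ (Davezies, D'Haultfœuille, and Guyonvarch 2021; MacKinnon, Nielsen, and Webb 2021). In this model Menzel (2021) found the non-Gaussian limits. Chiang, Hansen, and Sasaki (2024) allowed serially dependent time effects. Hounyo and Lin (2026) added spatially dependent unit effects and classified the limits into five regimes, leaving dependence in $\varepsilon_{it}$ outside their scope.

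The other branch drops the representation and uses central limit theorems for locally dependent variables (Barbour and Eagleson 1985; Janson 1988; Tabord-Meehan 2019; Yap 2025; Harrison and Jacho-Chávez 2026). It needs a large variance. In an $N\times N$ panel, Yap requires the variance of the summed scores to be of order $N^3$. The non-Gaussian limits, and even i.i.d. data, occur at order $N^2$.

This leaves open whether the known regimes describe two-way clustering or only the latent model. The distinction is real, since two-way independence does not imply a representation by independent row, column, and cell variables, even with a different function in each cell. The square scenario of Fritz (2012) gives a $2\times2$ counterexample.

We answer this question and draw three consequences for inference.

1. **Limit laws.** Theorem 1 describes all joint limits of the estimator and the variance estimator, and shows that each one occurs. The estimator has no limits beyond those of the latent model. The variance estimator does.
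2. **Consistency.** Theorem 2 gives a necessary and sufficient condition, stated in observable quantities, for consistency of the usual variance estimator.
3. **Coverage.** Theorem 3 gives an interval that is valid in all regimes and whose length is of the order of the true standard deviation.
4. **Serial and spatial dependence.** Theorem 4 allows such dependence in every component of the score.

The main difficulty is that there are no independent variables to which a central limit theorem could be applied. We show that, after an imaginary Gaussian perturbation, polynomials in the score matrix can be replaced by their expectations inside moments of quadratic forms. Rank and positivity arguments then recover a Gaussian factor structure from this identity. Two devices in the proof are classical: the imaginary Gaussian representation of Wick products (Janson 1997) and Möbius inversion for graph sums (Lovász 2012).

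Section 2 gives the model and the limit theorem, Section 3 treats inference, and Section 4 concludes. All proofs are in the appendix.

## 2 Model Setting and Asymptotic Regimes

### 2.1 Two-way Clustering without Latent Effects

Cell $(i,t)$, for $i\le N$ and $t\le T$, contains $n_{it}\ge0$ observations satisfying
$$y_{it}=X_{it}\beta+u_{it}.$$
The number of regressors is fixed. Write $n_i$, $n_t$, and $n$ for the row, column, and overall totals of the $n_{it}$. The design and the distribution may change arbitrarily as $n\to\infty$, so all results hold along drifting sequences of data generating processes.

The target is $\theta=\varrho^\top\beta$ for a unit vector $\varrho$, and $\widehat\theta$ is its least squares estimator. Let $s_{it}=X_{it}^\top u_{it}$, $\widehat Q=\sum X_{it}^\top X_{it}$, and $Q=E\widehat Q$. Define
$$x_{it}=\varrho^\top Q^{-1}s_{it},\qquad R_i=\sum_t x_{it},\qquad C_t=\sum_i x_{it},\qquad \sigma^2=\operatorname{Var}\Big(\sum_{i,t}x_{it}\Big)>0 .$$

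**Assumption 1.** $Es_{it}=0$. The collections $\{(X_{it},u_{it})\}_{A\times B}$ and $\{(X_{it},u_{it})\}_{A'\times B'}$ are independent whenever $A\cap A'=\emptyset$ and $B\cap B'=\emptyset$.

Such arrays are called dissociated (McGinley and Sibson 1975).

**Assumption 2.**

(i) $\sigma^{-2}\big(\sum_iR_i^2+\sum_tC_t^2+\sum_{i,t}x_{it}^2\big)$ is bounded in $L^p$ for every finite $p$.

(ii) $\max_i\big(R_i^2+\sum_tx_{it}^2\big)+\max_t\big(C_t^2+\sum_ix_{it}^2\big)=o_P(\sigma^2)$.

Part (ii) says that no cluster dominates. Some such condition is needed already for independent summands, to exclude Poisson limits.

**Assumption 3.** $\lambda_{\min}(Q)\ge cn$ for some $c>0$, $E\|X_{it}^\top X_{it}\|^2\le Cn_{it}^2$, $\max_{i,t}(n_i+n_t)=o(n)$, and $E\|\sum s_{it}\|^2+\sum E\|s_{it}\|^2=O(n^2\sigma^2)$.

The last condition makes the scores comparable across coordinates, as in Assumption 6 of Hounyo and Lin (2026). Assumption 3 is used only to pass from the scores to the regression.

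**Proposition 1.** *Under Assumption 1, either of the following implies Assumption 2.*

*(a) $N,T\to\infty$ and, for every $p$,*
$$\|x_{it}\|_p\le C_p\sigma/\sqrt{NT},\qquad \|R_i\|_p\le C_p\sigma/\sqrt N,\qquad \|C_t\|_p\le C_p\sigma/\sqrt T.$$

*(b) $|x_{it}|\le Bn_{it}$ for a deterministic $B$, with $B^2\sum n_{it}^2=O(\sigma^2)$, $B\max(n_i+n_t)=O(\sigma)$, $B\max n_{it}=o(\sigma)$, and $\max(|R_i|+|C_t|)=o_P(\sigma)$.*

Let $\widehat x_{it}=\varrho^\top\widehat Q^{-1}X_{it}^\top\widehat u_{it}$, with row and column sums $\widehat R_i$ and $\widehat C_t$. The usual variance estimator is
$$\widehat V=\widehat V_1+\widehat V_2-\widehat V_{12},\qquad \widehat V_1=\sum_i\widehat R_i^2,\quad \widehat V_2=\sum_t\widehat C_t^2,\quad \widehat V_{12}=\sum_{i,t}\widehat x_{it}^2 .$$
Let $\widehat\lambda_1\ge\widehat\lambda_2\ge\cdots$ be the singular values of the $N\times T$ matrix $(\widehat x_{it})$.

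### 2.2 Asymptotic Regimes

Norms of matrices are Hilbert–Schmidt norms unless marked otherwise. A *limit model* consists of a number $\tau\ge0$, vectors $a,d\in\ell^2$, and Hilbert–Schmidt matrices $\Lambda,L_1,L_2$, with
$$\tau^2+\|a\|^2+\|d\|^2+\|\Lambda\|^2=1.$$
Given independent standard normal variables $Z$, $\xi=(\xi_l)$, and $\eta=(\eta_l)$, put
$$S=\tau Z+a^\top\xi+d^\top\eta+\xi^\top\Lambda\eta,\tag{2.1}$$
$$\begin{aligned}V={}&\tau^2+\|a+\Lambda\eta\|^2+\|d+\Lambda^\top\xi\|^2-\|\Lambda\|^2\\&+\big(\|L_1\eta\|^2-\|L_1\|^2\big)+\big(\|L_2\xi\|^2-\|L_2\|^2\big).\end{aligned}\tag{2.2}$$
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of
$$\begin{pmatrix}\Lambda&L_2^\top\\ L_1&0\end{pmatrix}.$$

**Theorem 1.** *Under Assumptions 1–3, every subsequence has a further subsequence and a limit model such that*
$$\Big(\frac{\widehat\theta-\theta}{\sigma},\ \frac{\widehat V}{\sigma^2}\Big)\xrightarrow{d}(S,V),\qquad \frac{\widehat\lambda_l}{\sigma}\xrightarrow{P}\lambda_l\ \text{ for every }l,$$
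*and $\widehat V_{12}/\sigma^2$ converges in probability to a constant $v_{12}\ge\sum_l\lambda_l^2$.*

*Conversely, every limit model arises from some sequence satisfying Assumptions 1–3.*

The law (2.1) is the one Menzel (2021) derived from the latent representation. The matrices $L_1$ and $L_2$ are new. They describe factors whose loadings are fixed on one side and random on the other, and they can be taken to be zero when the scores are separately exchangeable. There are three cases.

**(G) Gaussian, with a consistent variance estimator.** If $\Lambda=L_1=L_2=0$, then $S\sim\mathcal N(0,1)$ and $V=1$. This is the behavior in the three Gaussian regimes of Hounyo and Lin (2026).

**(N) Non-Gaussian.** If $\Lambda\ne0$, the fourth cumulant of $S$ is at least $6\operatorname{tr}(\Lambda\Lambda^\top)^2>0$. Their two non-Gaussian regimes have this form.

**(H) Gaussian, with an inconsistent variance estimator.** If $\Lambda=0$ but $(L_1,L_2)\neq0$, then $S$ is standard normal and $V$ is random. This is the sixth regime.

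For an example of (H), take
$$x_{it}=\frac1{\sqrt2}\Big(\frac{\alpha_i}{T\sqrt N}+\frac{\gamma_t}{N\sqrt T}+\frac{f_i\psi_t}{\sqrt{NT}}\Big).$$
Here $\alpha_i,\gamma_t,\psi_t$ are independent random signs, and the $f_i$ are fixed signs summing to zero. The last term is a fixed, balanced treatment multiplied by a common shock. Then $V=(1+\eta_1^2)/2$ is independent of $S$.

Let $\Phi$ be the standard normal distribution function and $z=\Phi^{-1}(1-\alpha/2)$. The $t$-test rejects with limiting probability $2E\Phi(-z\sqrt V)$, which exceeds $\alpha$ by Jensen's inequality. The limits of $\widehat V_1$ and $\widehat V_2$ are $V$ and $1/2$. Thus taking the largest of the three standard errors, as Davezies, D'Haultfœuille, and Guyonvarch (2025) propose for exchangeable arrays, does not remove this distortion.

## 3 Inference

### 3.1 Consistency of the Variance Estimator

Define the diagnostic
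$$\widehat\Delta=\frac{\widehat\lambda_1^2}{\widehat V_1+\widehat V_2}.$$

**Theorem 2.** *Under Assumptions 1–3, the following are equivalent:*

*(a) $\widehat V/\sigma^2\xrightarrow{P}1$;*

*(b) $\widehat\lambda_1/\sigma\xrightarrow{P}0$;*

*(c) $\widehat\Delta\xrightarrow{P}0$.*

*Each of them implies $(\widehat\theta-\theta)/\widehat V^{1/2}\xrightarrow{d}\mathcal N(0,1)$.*

Two special cases show the reach of the criterion.

First, suppose that $|x_{it}|\le Bn_{it}$, $B^2\sum n_{it}^2=O(\sigma^2)$, and $B\max(n_i+n_t)=o(\sigma)$. Then Proposition 1(b) applies. Condition (b) holds too, because the operator norm is at most the largest absolute row or column sum. For bounded data, Yap's (2025) condition on the sum of squared *cluster* sizes can therefore be replaced by the same condition on *cell* sizes. In an $N\times N$ panel, any score variance of larger order than $N^2$ suffices.

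Second, suppose the cells are independent and satisfy Proposition 1(a). Then $E\operatorname{tr}(xx^\top)^2=O(\sigma^4/\min(N,T))$, and (b) holds again.

### 3.2 A Hybrid Confidence Interval

Let $m_0=\Phi^{-1}(3/4)$, and let $c_\alpha$ solve
$$\Phi(-c_\alpha-m_0)+\Phi(-c_\alpha+m_0)=\alpha.$$
Then $c_\alpha\ge z$, and $c_{0.05}<2.34$. For any positive sequence $\delta_n\to0$, let $CI=\widehat\theta\pm\widehat h$, where
$$\widehat h=\begin{cases}z\,\max(\widehat V,0)^{1/2},&\widehat\Delta\le\delta_n,\\[3pt] c_\alpha(\widehat V_1+\widehat V_2)^{1/2}+\tfrac12c_\alpha^2\,\widehat\lambda_1,&\widehat\Delta>\delta_n.\end{cases}$$

**Theorem 3.** *Along every sequence satisfying Assumptions 1–3,*
$$\liminf P(\theta\in CI)\ge1-\alpha\qquad\text{and}\qquad \widehat h=O_P(\sigma).$$
*If $\widehat\Delta=o_P(\delta_n)$, then $CI$ is the usual interval with probability tending to one, and its coverage tends to $1-\alpha$.*

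The second branch bounds the variation of $S$ over a ball. This idea is related to the minimum-distance methods of Andrews and Mikusheva (2016) and Bei and Navjeevan (2026).

### 3.3 Serial and Spatial Dependence

Now let the units occupy distinct points of $\mathbb Z^2$ and let $t$ denote time.

**Theorem 4.** *Suppose that the independence in Assumption 1 is required only when $\operatorname{dist}(A,A')>\ell$ and $\operatorname{dist}(B,B')>\ell$, where $(1+\ell)^2/N\to0$ and $(1+\ell)/T\to0$. Suppose also that, for every $p$ and all $A,B$,*
$$\Big\|\sum_{A\times B}x_{it}\Big\|_p\le C_p\,\sigma\sqrt{\frac{|A||B|}{NT}}.\tag{3.1}$$
*Then one can delete a vanishing fraction of units and periods, and group the rest into blocks, so that the block sums satisfy Assumptions 1 and 2 and the total changes by $o_P(\sigma)$. In particular, every subsequential limit of $\sigma^{-1}\sum x_{it}$ has the form (2.1).*

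Dependence within a unit may extend over all periods, and dependence within a period may extend over all units. The blocks depend only on $\ell$ and the locations, so Theorems 2 and 3 can be used on the blocked sample whenever it satisfies Assumption 3.

### 3.4 Discussion

| Regime | Estimator | $\widehat V$ consistent | $\widehat\Delta\to0$ | Possible under exchangeability | $CI$ valid |
|---|---|---|---|---|---|
| G | Gaussian | yes | yes | yes | yes |
| N | non-Gaussian | no | no | yes | yes |
| H | Gaussian | no | no | no | yes |

For exchangeable arrays, robust procedures have been developed by Menzel (2021), Davezies et al. (2025), LeMinh (2026), and Hounyo, Lin, Song, and Wang (2026). The last of these attains uniformly exact coverage at a slower rate under degeneracy. For quadratic statistics of independent variables, spectral conditions for normality go back at least to de Jong (1987). Theorem 1 differs from all of these in assuming neither exchangeability nor underlying independent variables.

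The results have limitations. Assumption 2 uses moments of all orders, whereas Yap (2025) uses four and a slightly weaker independence condition. Theorem 4 allows a growing range of dependence but not general mixing. The second branch of $CI$ is conservative, and we report no simulations.

## 4 Conclusion

The Gaussian and bilinear limits of two-way clustered estimators follow from two-way independence itself, once no cluster dominates. They do not depend on the latent model in which they were found. Heterogeneity does change the behavior of the standard error, and the largest singular value of the score matrix tells exactly when the usual one is consistent. Whether three-way clustering obeys a similar theorem is left open.

## Appendix A: Proof of Theorem 1

By Lemma B.1, we may work with $x_{it}$ in place of $\widehat x_{it}$ and with $\sum x_{it}$ in place of $\widehat\theta-\theta$. Normalize $\sigma=1$. On the disjoint union $\mathcal V$ of rows and columns, define
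$$M=\begin{pmatrix}0&x\\x^\top&0\end{pmatrix},\qquad r=M\mathbf 1,\qquad S_n=\tfrac12\mathbf 1^\top M\mathbf 1,\qquad V_n=\|r\|^2-\tfrac12\operatorname{tr}M^2 .$$
Principal submatrices of $M$ on disjoint sets are mutually independent, and $EM=0$.

Call a sequence of random variables *bounded* if it is bounded in every $L^p$. Write $Y\approx Y'$ if $Y-Y'\to0$ in every $L^p$. By Assumption 2, $\|M\|$ and $\|r\|$ are bounded, and
$$\epsilon_n:=\max_u\big(|r_u|+\|Me_u\|\big)\approx0 .$$
We pass to subsequences freely, diagonalizing over countably many requirements.

Let $g$ be a standard normal vector in $\mathbb R^{\mathcal V}$, independent of the data, and set
$$w=\mathbf 1+\mathrm ig.$$
All products of complex vectors are bilinear, without conjugation. A *probe* is a deterministic vector $v$ with $\|v\|\le1$ and $\|v\|_\infty\to0$. Let $\mathcal P$ be the set of real polynomials vanishing at zero.

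### Step 1: The replacement identity

We show that $S_n$ is bounded, and that for $p_j,q_l\in\mathcal P$,
$$E\Big[\prod_jf_j^\top p_j(M)\tilde f_j\prod_l\operatorname{tr}q_l(M)\Big]=E\Big[\prod_jf_j^\top\{Ep_j(M)\}\tilde f_j\Big]\prod_lE\operatorname{tr}q_l(M)+o(1),\tag{A.1}$$
where each $f_j$ and $\tilde f_j$ is either $w$ or a probe.

A *diagram* is a finite multigraph $\Gamma$ without isolated vertices. Each edge carries a copy of $M$, and vertices may carry probes. The degree of a vertex counts both edges and probes. A map from the vertices to $\mathcal V$ determines a product of matrix and probe entries. Let $\hom(\Gamma)$ be the sum of these products over all maps, and $\operatorname{inj}(\Gamma)$ the sum over injective maps. Möbius inversion over partitions $\pi$ of the vertices gives
$$\operatorname{inj}(\Gamma)=\sum_\pi c_\pi\hom(\Gamma/\pi),\qquad c_\pi=\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!.\tag{A.2}$$
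A quotient containing a loop contributes zero, since $M$ has zero diagonal.

**(a) Bounds on diagrams.** Let $\Gamma$ be connected and not a single edge without probes. Summing over the vertices of degree one turns their edges into factors $r_u$. In the remaining sum, each index occurs in at least two factors. Apply the Cauchy–Schwarz inequality one index at a time. This bounds $|\hom(\Gamma)|$ by the product of the Euclidean norms of the factors, so $\hom(\Gamma)$ is bounded.

If a vertex has degree at least three, sum over its index last, and bound one of its factors by the maximum over that index. This replaces one norm by $\epsilon_n$ or by $\|v\|_\infty$. Hence $\hom(\Gamma)\approx0$ in this case.

**(b) Moments of $S_n$.** Let $\Gamma$ consist of $k$ disjoint edges, with $k$ even. Then $E\operatorname{inj}(\Gamma)=0$. The trivial partition contributes $(2S_n)^k$. By (a), every other partition contributes a bounded variable times $S_n^j$ with $j<k$. Hölder's inequality gives $ES_n^k=O(1)$.

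**(c) The identity.** By linearity, take all polynomials to be monomials. Represent each bilinear form by a path, with a free end for $w$ and a probe at the end otherwise. Represent each trace by a cycle. Let $\Gamma$ be the disjoint union of these paths and cycles.

An injective map sends different components to disjoint sets. Therefore $E\operatorname{inj}(\Gamma)$ does not change if the components are given independent copies of $M$.

With either labeling, (a) and (b) show that a term of (A.2) is negligible unless $\pi$ only joins free ends in pairs. Each such pair has coefficient $-1$. By Isserlis' formula, the sum of the surviving terms is exactly the expectation over $g$ of the product of the bilinear forms and traces. Taking expectations under the two labelings gives the two sides of (A.1).

### Step 2: The spectrum is deterministic

By (A.1), $\operatorname{Var}(\operatorname{tr}M^k)\to0$. We may thus assume that each $\operatorname{tr}M^k$ converges in probability to a constant.

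A nonincreasing nonnegative sequence in $\ell^2$ is determined by its power sums of orders $4,6,\dots$. These sums are continuous under coordinatewise convergence within a ball of $\ell^2$. Hence the singular values of $x$ converge in probability to constants $\lambda_1\ge\lambda_2\ge\cdots$.

Let $\mu$ range over the distinct nonzero values among the $\pm\lambda_l$, with multiplicities $m_\mu$. Choose continuous functions $0\le\chi_\mu\le1$ with disjoint compact supports not containing zero, such that $\chi_\mu=1$ near $\mu$ and $\chi_{-\mu}(y)=\chi_\mu(-y)$. Put $\Pi_\mu=\chi_\mu(M)$.

With probability tending to one, $\Pi_\mu$ is an orthogonal projection of rank $m_\mu$. The exceptional event can be ignored, because the variables involved are bounded.

Identity (A.1) remains true when some $p_j$ equal $\chi_\mu$. To see this, write $\chi_\mu(y)=y^2h(y)$, and take a polynomial $\tilde h$ within $\varepsilon$ of $h$ on $[-\lambda_1-1,\lambda_1+1]$. Let $A=M^2(h-\tilde h)(M)$. The trace norm of $A$, $\|A\mathbf 1\|$, and $|\mathbf 1^\top A\mathbf 1|$ are all $O(\varepsilon)+o(1)$ in every $L^p$. The same is therefore true of the bilinear forms in $A$ and in $EA$. Now let $\varepsilon\to0$.

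### Step 3: Rank and positivity

Fix $\mu$ and drop the subscript. The matrix $G=E\Pi$ is positive semidefinite. Since $\chi(y)\le Cy^2$, both $\operatorname{tr}G$ and $\mathbf 1^\top G\mathbf 1$ are $O(1)$.

Let $\gamma_1\ge\gamma_2\ge\cdots$ be the eigenvalues of $G$, with orthonormal eigenvectors $v_j$. Assume that each $\gamma_j$ converges, and let $k$ be the number of positive limits. For $j\le k$, the vector $v_j$ is a probe, because
$$\gamma_j\|v_j\|_\infty\le\max_uE\|\Pi e_u\|\le CE\epsilon_n.$$
By (A.1), $v_j^\top\Pi v_{j'}\approx\gamma_j1\{j=j'\}$. As $\Pi$ has rank $m$, it follows that $k\le m$.

Write $G=\sum_{j\le k}\gamma_jv_jv_j^\top+F$. The matrix $F$ is positive semidefinite, has bounded trace, and satisfies $\|F\|_{op}\to0$. Thus
$$\|F\|\to0,\qquad \|F\mathbf 1\|^2\le\|F\|_{op}\,\mathbf 1^\top F\mathbf 1\to0.$$
We may therefore assume that, for real constants $\nu_j$ and $e$,
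$$\sqrt{\gamma_j}\,v_j^\top\mathbf 1\to\nu_j,\qquad w^\top Fw\approx e:=\lim(\mathbf 1^\top F\mathbf 1-\operatorname{tr}F).$$

**Claim.** $e\ge0$, and $e=0$ if $k=m$.

Let
$$W=w^\top\Pi w-\sum_{j\le k}(v_j^\top\Pi w)^2/\gamma_j.$$
Replacing $\Pi$ by $G$ turns $W$ into $w^\top Fw$. So (A.1) gives $EW^j\to e^j$ for every integer $j\geq1$.

On the other hand, $W\approx w^\top\Pi^\circ w$, where $\Pi^\circ$ projects onto the part of the range of $\Pi$ orthogonal to $\Pi v_1,\dots,\Pi v_k$. Its rank is $m'=m-k$. If $m'=0$, this shows $e=0$.

Otherwise, let $q\geq0$ be a limit in distribution of the bounded sequence $\|\Pi^\circ\mathbf 1\|^2$. Gaussian integration gives
$$E_g\exp\big(\tfrac y2w^\top\Pi^\circ w\big)=(1+y)^{-m'/2}\exp\Big(\frac{y\|\Pi^\circ\mathbf 1\|^2}{2(1+y)}\Big).$$
Take expectations and limits coefficient by coefficient in $y$, and substitute $y=s/(1-s)$. As formal power series,
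$$E\exp(sq/2)=(1-s)^{-m'/2}\exp\Big(\frac{es}{2(1-s)}\Big).$$
The right side is analytic for $|s|<1$, and $q\ge0$, so equality holds for $0\le s<1$. The left side is at least one. If $e<0$, the right side tends to zero as $s\uparrow1$. This contradiction proves the claim.

Set $\phi_j=\sqrt{\gamma_j}v_j$ for $j\le k$, and $\phi_j=0$ for $k<j\le m$. If $k<m$, set $\nu_{k+1}=\sqrt e$ and set the remaining $\nu_j$ to zero. We have shown that
$$\begin{gathered}\Big\|G-\sum_{j\le m}\phi_j\phi_j^\top\Big\|\to0,\qquad \Big\|G\mathbf 1-\sum_{j\le m}\nu_j\phi_j\Big\|\to0,\\ w^\top Gw\approx\sum_{j\le m}(\nu_j+\mathrm i\phi_j^\top g)^2 .\end{gathered}\tag{A.3}$$
Moreover, $\sum_j\nu_j^2\le\limsup\mathbf 1^\top G\mathbf 1$.

Let $J$ be the diagonal matrix with entries $+1$ on rows and $-1$ on columns. Since $JMJ=-M$, we may choose the vectors for $-\mu$ to be $J$ times those for $\mu$.

### Step 4: The limit space

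Collect the pairs $(\mu,j)$ into an index set $I$, and write $\mu_l,\nu_l,\phi_l$ for $l\in I$. Assume that all inner products $\phi_l^\top\phi_{l'}$ converge. Let $\mathcal E$ be a Hilbert space spanned by vectors with the limiting inner products, again denoted $\phi_l$.

Because $\sum_\mu\Pi_\mu\preceq\mathrm{Id}$, the map $\Psi:\ell^2(I)\to\mathcal E$ with $\Psi e_l=\phi_l$ is a contraction. Put
$$D=\operatorname{diag}(\mu_l),\qquad b_1=(\mu_l\nu_l)_l,\qquad \Omega=(\mathrm{Id}-\Psi\Psi^*)^{1/2}.$$
We have $b_1\in\ell^2(I)$, since $\mu^2\mathbf 1^\top\Pi_\mu\mathbf 1\approx r^\top\Pi_\mu r$.

For $\delta>0$ different from every $\lambda_l$, let $\Pi^\delta=\sum_{|\mu|>\delta}\Pi_\mu$. Then
$$\Big\|M-\sum_{|\mu|>\delta}\mu\Pi_\mu\Big\|_{op}\le\delta+o_P(1).$$
Taking expectations, using $EM=0$, and letting $\delta\to0$ gives $\Psi D\Psi^*=0$.

Next, let $f$ be a finite linear combination of the $\phi_l$. We have
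$$0=Ef^\top r=\sum_{|\mu|>\delta}\mu\,f^\top E\Pi_\mu\mathbf 1+E\,r^\top(\mathrm{Id}-\Pi^\delta)f+o(1).$$
Apply the Cauchy–Schwarz inequality to the last expectation, use (A.3), and let $\delta\to0$. This gives
$$|\langle f,\Psi b_1\rangle|\le C\|\Omega f\|.$$
By the Riesz theorem, there is $b_0\perp\ker\Omega$ with $\Omega b_0=-\Psi b_1$.

On $H=\ell^2(I)\oplus\mathcal E$, define $K=D\oplus0$ and $b=(b_1,b_0)$. Let $P$ be the orthogonal projection onto the range of the isometry $f\mapsto(\Psi^*f,\Omega f)$. The preceding identities give
$$PKP=0,\qquad Pb=0,\qquad b\perp\ker K\cap\ker P.\tag{A.4}$$

Write $p\in\mathcal P$ as $p(y)=cy+y^2h(y)$. Then $Ep(M)=EM^2h(M)$. Split this matrix using $\Pi^\delta$.

- The part on $\Pi^\delta$ is described by (A.3).
- The remaining part has Hilbert–Schmidt norm $O(\delta)+o(1)$, and so does its product with $\mathbf 1$. Its quadratic form in $w$ is therefore within $O(\delta)+o(1)$ of its mean.
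- Up to the same error, this mean equals $h(0)E[r^\top(\mathrm{Id}-\Pi^\delta)r-\operatorname{tr}M^2(\mathrm{Id}-\Pi^\delta)]$. Both expectations are bounded and monotone in $\delta$.

Let $n\to\infty$ and then $\delta\to0$. From now on, in limit expressions $g$ denotes an isonormal Gaussian process on $H$. There are constants $\vartheta\in\mathbb R$ and $\rho\ge0$, not depending on $p$, such that
$$w^\top\{Ep(M)\}w\ \xrightarrow{d}\ \langle b+\mathrm iKPg,\,h(K)(b+\mathrm iKPg)\rangle+h(0)\vartheta,\tag{A.5}$$
with convergence of all moments, and
$$T_n(p):=\operatorname{tr}p(M)\approx T(p):=\operatorname{tr}K^2h(K)+h(0)\rho .\tag{A.6}$$
The constant $\vartheta$ includes the adjustment $-\|b_0\|^2$.

### Step 5: Convergence of moments

Let $\tilde g$ be another isonormal process on $H$, and let $Z,Z'$ be standard normal, with $g,\tilde g,Z,Z'$ independent. Put $\omega=(\mathrm{Id}-P)\tilde g$. Let $\tau$ be a square root of $\vartheta+\rho/2$, which for now may be imaginary. Write $[\![g,Ag]\!]$ for a centered Gaussian quadratic form. Define
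$$R=b+K\omega,\qquad S=\tau Z+\langle b,\omega\rangle+\tfrac12[\![\omega,K\omega]\!],$$
$$Y(p)=2cS+\langle R,h(K)R\rangle+h(0)(\vartheta+\rho).$$
We show that all joint moments of the variables $Y_n(p)=\mathbf 1^\top p(M)\mathbf 1$ converge to those of the $Y(p)$.

Let $\bar p(y)=p(y)/y$. In the sample,
$$U_n(p):=w^\top p(M)w=Y_n(p)-T_n(p)+2\mathrm i\,g^\top\bar p(M)r-[\![g,p(M)g]\!].$$
Its $j$th cumulant given $M$ is
$$(-2)^{j-1}\big\{j!\,Y_n(p^j)-(j-1)!\,T_n(p^j)\big\}.\tag{A.7}$$
Define the analogous limit variable
$$U(p)=Y(p)-T(p)+2\mathrm i\langle g,\bar p(K)R\rangle-[\![g,p(K)g]\!]+2\mathrm ic\tau Z'.$$
Its cumulants given $(\tilde g,Z)$ are also (A.7), with $Y,T$ in place of $Y_n,T_n$. For $j=2$, the term in $Z'$ supplies the required constant $-4c^2(\vartheta+\rho)+2c^2\rho$. For $j\ge3$, no constant is needed, since $p^j(y)/y^2$ vanishes at zero.

Let $\zeta=\omega+\mathrm i(\mathrm{Id}-P)g$. By (A.4),
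$$\begin{aligned}U(p)={}&c\big\{2\tau(Z+\mathrm iZ')+2\langle b,\zeta\rangle+\langle\zeta,K\zeta\rangle+2\mathrm i\langle K\zeta,Pg\rangle\big\}\\&+\langle b+K\zeta+\mathrm iKPg,\,h(K)(b+K\zeta+\mathrm iKPg)\rangle+h(0)\vartheta .\end{aligned}$$
Here $\langle\zeta,K\zeta\rangle$ is the $L^p$ limit of its mean-zero finite-rank approximations.

The pair $(\zeta,Z+\mathrm iZ')$ is independent of $Pg$, and its law is invariant under multiplication by complex numbers of modulus one. It can therefore be replaced by zero when computing $EU(p)^k$. What remains is the right side of (A.5). Together with (A.1), this gives
$$EU_n(p)^k\to EU(p)^k\qquad\text{for all }p\in\mathcal P,\ k\ge1.\tag{A.8}$$

By (A.7), the conditional $k$th moment of $U_n(p)$ equals $Y_n(p)^k$ plus a universal polynomial in the $Y_n(p^j)$ and $T_n(p^j)$. That polynomial has degree less than $k$ in the former variables. The same formula holds for $U(p)$.

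Suppose all joint moments of degree less than $k$ converge. Then (A.6) and (A.8) give $EY_n(p)^k\to EY(p)^k$ for every $p$. Polarization gives all joint moments of degree $k$, which completes the induction.

In particular, the moments of $(S_n,\|r\|^2)$ converge to those of $(S,\|R\|^2+\vartheta+\rho)$. These moments have a generating function that is finite near zero. Hence $(S_n,\|r\|^2)$ converges in distribution.

### Step 6: The number $\tau$ is real

For real $\kappa$, consider
$$O_\kappa=S-\tau Z+\kappa\|R\|^2.$$
This is a real quadratic polynomial in $\omega$. Its Hessian on $\ker P$ is
$$A_\kappa=(\mathrm{Id}-P)(K+2\kappa K^2)(\mathrm{Id}-P).$$
By (A.4), its linear coefficient $v$ is orthogonal to $\ker K\cap\ker P$.

Let $f,f'\in\ker P$ satisfy $A_\kappa f=A_{\kappa'}f'=0$ with $\kappa\ne\kappa'$. Subtracting the two resulting inner-product identities gives $\langle Kf,Kf'\rangle=0$. Since $H$ is separable, for all but countably many $\kappa$ the kernel of $A_\kappa$ on $\ker P$ is exactly $\ker K\cap\ker P$. Fix such a $\kappa$.

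Let $\alpha_l$ be the nonzero eigenvalues of $A_\kappa$, and $v_l$ the corresponding coordinates of $v$. By dominated convergence, as $t\to\infty$,
$$-\log|Ee^{\mathrm itO_\kappa}|=\sum_l\Big\{\tfrac14\log(1+t^2\alpha_l^2)+\frac{t^2v_l^2}{2(1+t^2\alpha_l^2)}\Big\}=o(t^2).$$
By Step 5 and analytic continuation, the limiting characteristic function of $S_n+\kappa\|r\|^2$ has modulus
$$e^{-\tau^2t^2/2}\,|Ee^{\mathrm itO_\kappa}|.$$
This cannot exceed one, so $\tau^2\ge0$. Taking $\tau\geq0$ and using (A.6), we obtain
$$(S_n,V_n)\xrightarrow{d}\big(S,\ \tau^2+\|R\|^2-\tfrac12\|K\|^2\big).\tag{A.9}$$
Also, $\sum x_{it}^2\xrightarrow{P}(\|K\|^2+\rho)/2\ge\sum\lambda_l^2$.

### Step 7: Rows and columns

Exchange the indices $(\mu,j)$ and $(-\mu,j)$. By the choice made at the end of Step 3, this defines orthogonal involutions of $\ell^2(I)$ and $\mathcal E$ that are intertwined by $\Psi$. Their direct sum commutes with $P$ and anticommutes with $K$. If $H^+$ and $H^-$ are its eigenspaces, then $K$ maps each into the other.

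Let $(\xi,\eta)$ and $(a,d)$ be the coordinates of $\omega$ and $b$ in $H^+\cap\ker P$ and $H^-\cap\ker P$. Let $\Lambda$ be the block of $K$ between these two spaces. Let $L_1$ and $L_2$ be the restrictions of $PK$ to $H^-\cap\ker P$ and $H^+\cap\ker P$, respectively.

Since $PKP=0$, (A.9) becomes (2.1)–(2.2), and the $\lambda_l$ are the stated singular values. The normalization follows from $ES_n^2=1$ and Step 1(b).

Finally, suppose $x$ is separately exchangeable. Then each $G$ commutes with all permutations of the rows and of the columns. Its trace is bounded, and so are its quadratic forms at the row and column indicator vectors. Hence $\|G\|_{op}\to0$, so that $P=0$ and $L_1=L_2=0$.

### Step 8: The converse

First take a finite-dimensional limit model. Let $\varepsilon_{it}$ and the coordinates of $\varphi_i$ and $\psi_t$ be independent random signs. Choose bounded deterministic vectors $f_i$ and $\tilde f_t$ that sum to zero and whose empirical second-moment matrices tend to the identity. Put
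$$x_{it}=\frac{\tau\varepsilon_{it}+\varphi_i^\top\Lambda\psi_t+f_i^\top L_1\psi_t+\varphi_i^\top L_2^\top\tilde f_t}{\sqrt{NT}}+\frac{a^\top\varphi_i}{T\sqrt N}+\frac{d^\top\psi_t}{N\sqrt T}.$$
Regress $y_{it}=\beta+NTx_{it}$ on a constant.

The central limit theorem for $N^{-1/2}\sum\varphi_i$, $T^{-1/2}\sum\psi_t$, and $(NT)^{-1/2}\sum\varepsilon_{it}$, together with the law of large numbers, gives (2.1)–(2.2) and the stated singular values.

For a general model, truncate at a dimension that increases sufficiently slowly. Assumption 2(i) holds uniformly in the dimension, by the equivalence of moments for Hilbert-space-valued Rademacher polynomials of degree two. Assumption 2(ii) holds for each fixed dimension, and hence under slow growth. Assumptions 1 and 3 follow directly. ∎

## Appendix B: Remaining Proofs

**Lemma B.1.** *For an array $x$, let $\mathcal N(x)^2=\sum R_i^2+\sum C_t^2+\sum x_{it}^2$. Under Assumptions 1 and 3,*
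$$\widehat\theta-\theta=\sum x_{it}+o_P(\sigma),\qquad \mathcal N(\widehat x-x)=o_P(\sigma).$$

*Proof.* Cells sharing no cluster are independent, so
$$E\|\widehat Q-Q\|^2\le C\Big(\sum n_i^2+\sum n_t^2\Big)=o(n^2).$$
Thus $\widehat Q^{-1}-Q^{-1}=o_P(1/n)$. Since $\sum s_{it}=O_P(n\sigma)$, the first claim follows, and $\widehat\beta-\beta=O_P(\sigma)$.

For the second claim, write
$$\widehat x_{it}-x_{it}=\varrho^\top(\widehat Q^{-1}-Q^{-1})s_{it}-\varrho^\top\widehat Q^{-1}X_{it}^\top X_{it}(\widehat\beta-\beta).$$
For each coordinate of the score, Assumption 1 gives
$$E\mathcal N(s)^2=E\Big(\sum s_{it}\Big)^2+2\sum Es_{it}^2=O(n^2\sigma^2).$$
The first term therefore has norm $o_P(\sigma)$. The second has norm $O_P(\sigma/n)(\sum n_i^2+\sum n_t^2)^{1/2}=o_P(\sigma)$. ∎

The singular values and the square roots of the three variance terms are Lipschitz with respect to $\mathcal N$. This justifies the reduction at the start of Appendix A.

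### Proof of Proposition 1

Normalize $\sigma=1$. In case (a), Minkowski's inequality gives Assumption 2(i). It also gives
$$\sum_iE\Big(R_i^2+\sum_tx_{it}^2\Big)^2=O(1/N),$$
and similarly for columns. This implies Assumption 2(ii).

In case (b), Assumption 2(ii) follows from $\sum_tx_{it}^2\le B^2n_i\max n_{it}$ and its analogue for columns. Both $\|M\|$ and $\|r\|_\infty$ are at most a constant, and $E\|r\|^2=1+E\|M\|^2/2$. It remains to bound the higher moments of $\|r\|$.

Let $\Gamma$ consist of $k$ disjoint paths with two edges each. Give the paths independent copies of $M$. By the bound in Step 1(a), each copy contributes at most $(\|M\|+\|r\|)^2$ to every term of (A.2). Hence $E\operatorname{inj}(\Gamma)=O(1)$.

With a single copy of $M$, the expectation is the same, and the trivial partition contributes $\|r\|^{2k}$. Every other partition either removes a vertex of degree one or creates a vertex carrying at least four factors $r_u$. It therefore contributes at most $C(1+\|r\|)^{2k-1}$. Hölder's inequality gives $E\|r\|^{2k}=O(1)$. ∎

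### Proof of Theorem 2

Work along a subsequence supplied by Theorem 1. The quadratic part of $V$ is
$$\|\Lambda\eta\|^2+\|L_1\eta\|^2+\|\Lambda^\top\xi\|^2+\|L_2\xi\|^2.$$
So $V$ is constant exactly when $\lambda_1=0$. In that case $V=1$ and $S\sim\mathcal N(0,1)$. This proves the equivalence of (a) and (b), and the last assertion.

Conditions (a) and (b) imply (c), because $\widehat V_1+\widehat V_2\ge\widehat V$. Condition (c) implies (b), because $\widehat V_1+\widehat V_2=O_P(\sigma^2)$. ∎

### Proof of Theorem 3

Again work along a subsequence supplied by Theorem 1. If $\l_1:=\lambda_1=0$, the usual interval has limiting coverage $1-\alpha$, and $CI$ always contains it. If $\lambda_1>0$, the second branch is chosen with probability tending to one. We bound its noncoverage.

Regard $S$ as a function of $(Z,\xi,\eta)$. Since $v_{12}\ge\|\Lambda\|^2+\|L_1\|^2+\|L_2\|^2$, the limit $V+v_{12}$ of $(\widehat V_1+\widehat V_2)/\sigma^2$ is at least
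$$\|\nabla S\|^2=\tau^2+\|a+\Lambda\eta\|^2+\|d+\Lambda^\top\xi\|^2 .$$

Change the signs of $(Z,\xi)$ and of $\eta$ separately. The four resulting values of $S$ have the same law and sum to zero. Also, $S$ has no atoms. Thus $P(S\le0)=\Phi(m)$ for some $|m|\le m_0$.

A shift of the argument by a vector of $\ell^2$ norm at most $y$ changes $S$ by at most $y\|\nabla S\|+y^2\lambda_1/2$. The Gaussian isoperimetric inequality (Borell 1975) states that enlarging a set of measure $\Phi(m)$ by the $\ell^2$ ball of radius $y$ gives measure at least $\Phi(m+y)$. Applying it to $\{S\le0\}$ and $\{S\ge0\}$ yields
$$P\big(|S|>y\|\nabla S\|+y^2\lambda_1/2\big)\le\Phi(-y-m)+\Phi(-y+m).$$
For $y>0$, the right side increases in $|m|$. Let $y\uparrow c_\alpha$ and apply the portmanteau theorem. The limiting noncoverage is at most $\alpha$.

The length bound follows from tightness. The final assertion follows from Theorem 2. ∎

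### Proof of Theorem 4

Choose integers $k$ with $(1+\ell)/k\to0$, $k^2/N\to0$, and $k/T\to0$. Tile $\mathbb Z^2$ by boxes of side $k+\lceil\ell\rceil$, and keep a $k\times k$ sub-box of each. Averaging over shifts of the tiling shows that some shift keeps a fraction $1-o(1)$ of the units. Treat time in the same way.

The deleted cells form two rectangles, each containing a vanishing fraction of the panel. By (3.1), their sum is $o(\sigma)$ in $L^2$.

Distinct retained boxes are more than $\ell$ apart, and so are distinct retained time intervals. The block array therefore satisfies Assumption 1.

Let $A_j$ and $B_l$ be the retained groups of units and periods. By (3.1), the squared $L^p$ norms of the cell, row, and column sums of the block array are at most $C_p^2\sigma^2$ times
$$\frac{|A_j||B_l|}{NT},\qquad \frac{|A_j|}N,\qquad \frac{|B_l|}T,$$
respectively. Each family of weights sums to at most one, and its largest member tends to zero. The argument for Proposition 1(a) gives Assumption 2. Steps 1–7 of Appendix A, which use only Assumptions 1 and 2, complete the proof. ∎
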